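\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Boussinesq system with bounded temperature]{A short proof of global existence for the Boussinesq system with temperature dependent viscosity and bounded temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

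\begin{abstract}
De Anna constructed global weak solutions of the $d$-dimensional Boussinesq system with temperature dependent viscosity, for a bounded initial temperature and an initial velocity in a critical Besov space. The vertical velocity may be large, provided that the horizontal velocity and the oscillation of the viscosity are exponentially small. We give a short proof of his two theorems. By incompressibility, the admissible velocities are small in a slightly larger critical space. One application of the Schauder--Tychonoff theorem in a ball then produces the solution, with no approximate system and no Gronwall argument. The exponential smallness condition is relaxed to a polynomial one.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
An incompressible fluid in $\RR^d$, $d\geq 2$, whose viscosity depends on a transported temperature is described by
\begin{equation}\label{system}
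\begin{cases}
\;\partial_t\theta+\Div(\theta u)=0 & \RR_+\times\RR^d,\\
\;\partial_t u+u\cdot\nabla u-\Div(\nu(\theta)\MM)+\nabla\Pi=0 & \RR_+\times\RR^d,\\
\;\Div u=0 & \RR_+\times\RR^d,\\
\;(\theta,u)_{|t=0}=(\bar\theta,\bar u) & \RR^d.
\end{cases}
\end{equation}
The unknowns are the temperature $\theta$, the velocity $u$ and the pressure $\Pi$. We write $\RR_+=[0,\infty)$ and $\MM=\MM(u)=\nabla u+{}^{\mathrm t}\nabla u$, and we split $u=(u^h,u^d)$ with $u^h=(u^1,\dots,u^{d-1})$. The viscosity $\nu$ is a continuous function on $\RR$. (If it is given only on $\RR_+$ and $\bar\theta\geq0$, we extend it evenly; $\theta$ will remain nonnegative.)

\subsubsection*{Earlier work}
The relation $\partial_du^d=-\Div_hu^h$ makes the convection term linear in $u^d$. T.~Zhang \cite{Zhang} and Paicu and P.~Zhang \cite{PZ1} used this to solve the anisotropic Navier--Stokes equations with a large vertical velocity and an exponentially small horizontal one.

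\noindent
For the inhomogeneous Navier--Stokes equations, a result of this kind is due to Paicu and Zhang \cite{PZ2}. Huang, Paicu and Zhang \cite{HPZ} reached merely bounded densities by means of maximal regularity with time weights, and Danchin and Zhang \cite{DZ} treated the half-space.

\noindent
Zhai and Zhang \cite{ZZ} replaced the exponential condition of \cite{PZ2} by a polynomial one, in three dimensions and for a density with Besov regularity. Theirs is the work closest to ours in method, and we credit to it the idea of combining interpolation in the vertical variable with incompressibility.

\noindent
Recently Fujii \cite{Fujii} allowed a large vertical velocity in $\dot B^{-1}_{\infty,r}$ for the classical Navier--Stokes equations. Such data are outside the scope of our argument, which needs a finite integrability exponent for $\bar u^d$.

\noindent
The theorems that concern us were obtained by De Anna \cite{DeAnna}, whose proof is the only one we know. It adds a diffusion to the temperature equation and solves the new system by iteration, in norms with an exponential Gronwall weight. It then removes the diffusion and a regularization of the data by two compactness arguments. The whole scheme is carried out once for each theorem.

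\medskip
\noindent
Throughout the paper $r\in(1,\infty)$ is fixed. We set $B_p:=\dot B^{d/p-1}_{p,r}(\RR^d)$ and $p^*:=dp/(d-p)$, and we consider data
\begin{equation}\label{data}
\bar\theta\in L^\infty_x,\qquad \bar u\in B_p,\qquad \Div\bar u=0,\qquad 1<p<d.
\end{equation}

\begin{remark}
The map $(\theta,u,\Pi)\mapsto(\theta,\lambda u,\lambda^2\Pi)(\lambda^2t,\lambda x)$ preserves \eqref{system}, and $L^\infty_x\times B_p$ is invariant for every $p$. These spaces increase with $p$. Hence a velocity may be large in $B_p$ and small in $B_q$ for some $q>p$.
\end{remark}

\noindent
The hypothesis of \cite{DeAnna} is
\begin{equation}\label{exp}
\eta:=\ee\exp\big\{c_r\|\bar u^d\|_{B_p}^{N}\big\}\leq c_0,
\qquad\text{where}\quad \ee:=\|\nu-1\|_\infty+\|\bar u^h\|_{B_p},
\end{equation}
with $N=4r$ in the first theorem and $N=2r$ in the second. We only require, for an explicit $\sigma\in(0,1)$,
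\begin{equation}\label{poly}
\|\nu-1\|_\infty+\omega\leq c,
\qquad\text{where}\quad \omega:=\|\bar u^h\|_{B_p}^{\sigma}\|\bar u\|_{B_p}^{1-\sigma}.
\end{equation}
The notion of solution is that of \cite{DeAnna}.

\begin{definition}\label{weak}
A triple $(\theta,u,\Pi)$ is a global weak solution of \eqref{system} if $\Div u=0$ in the sense of distributions and if, for all scalar $\varphi$ and vector valued $\Phi$ in $C_c^\infty(\RR_+\times\RR^d)$, the integrals below converge and
\begin{gather*}
\iint\theta\,(\partial_t\varphi+u\cdot\nabla\varphi)+\int\bar\theta\,\varphi(0)=0,\\
\iint\big\{u\cdot\partial_t\Phi-(u\cdot\nabla u)\cdot\Phi-\nu(\theta)\MM:\nabla\Phi+\Pi\Div\Phi\big\}+\int\bar u\cdot\Phi(0)=0.
\end{gather*}
\end{definition}

\subsubsection*{The unweighted case}
For small $p$ the solution lies in ordinary space-time Lebesgue spaces.

\begin{theorem}\label{main1}
Let $1<p<dr/(2r-1)$ and $\sigma:=\min\{\frac1d,\frac1p-\frac{2r-1}{dr}\}$. There are $c,C>0$, depending only on $d,p,r$, such that for all data satisfying \eqref{data} and \eqref{poly}, system \eqref{system} has a global weak solution with
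\[
\mathcal N_1(u^h)+\|\Pi\|_{L^r_tL_x^{\frac{dr}{2(r-1)}}}\leq C\ee,\qquad
\mathcal N_1(u^d)\leq C\omega,\qquad
\|\theta\|_{L^\infty_{t,x}}\leq\|\bar\theta\|_{L^\infty_x},
\]
where
\[
\mathcal N_1(v):=\|v\|_{L^{2r}_tL_x^{\frac{dr}{r-1}}}+\|\nabla v\|_{L^{2r}_tL_x^{\frac{dr}{2r-1}}}+\|\nabla v\|_{L^{r}_tL_x^{\frac{dr}{2(r-1)}}}.
\]
\end{theorem}

\subsubsection*{The general case}
Since $B_p$ increases with $p$, it remains to consider $p$ close to $d$. Here the norms carry time weights.

\begin{theorem}\label{main2}
Let $2d/3<p<d$ and $\sigma:=\frac13(\frac1p-\frac1d)$. Put $p_2:=3pd/(2p+d)$, $p_3:=3p^*/2$ and
\[
\alpha:=\tfrac12\big(3-\tfrac dp\big)-\tfrac1r,\quad
\beta:=\tfrac12\big(2-\tfrac d{p_2}\big)-\tfrac1{2r},\quad
\gamma_2:=\tfrac12\big(1-\tfrac d{p_3}\big),\quad
\gamma_1:=\gamma_2-\tfrac1{2r}.
\]
There are $c,C>0$, depending only on $d,p,r$, such that for all data satisfying \eqref{data} and \eqref{poly}, system \eqref{system} has a global weak solution with
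\[
\mathcal N_2(u^h)+\|t^\alpha\Pi\|_{L^r_tL_x^{p^*}}\leq C\ee,\qquad
\mathcal N_2(u^d)\leq C\omega,\qquad
\|\theta\|_{L^\infty_{t,x}}\leq\|\bar\theta\|_{L^\infty_x},
\]
where
\begin{align*}
\mathcal N_2(v):={}&\|t^{\gamma_1}v\|_{L^{2r}_tL^{p_3}_x}+\|t^{\gamma_2}v\|_{L^{\infty}_tL^{p_3}_x}+\|t^{\beta}\nabla v\|_{L^{2r}_tL^{p_2}_x}\\
&+\|t^{\alpha}\nabla v\|_{L^{r}_tL^{p^*}_x}+\|t^{\alpha+\frac1{2r}}\nabla v\|_{L^{2r}_tL^{p^*}_x}.
\end{align*}
\end{theorem}

\begin{remark}
These statements contain Theorems 1.3 and 1.4 of \cite{DeAnna}. Indeed, fix any $c_r,N>0$ and assume \eqref{exp} with $c_0\leq1$. Then $\|\bar u\|_{B_p}\leq1+\|\bar u^d\|_{B_p}$, so that
\[
\|\nu-1\|_\infty+\omega\leq c_0+c_0^\sigma\,\sup_{A\geq0}\,(1+A)e^{-\sigma c_rA^N}.
\]
Thus \eqref{poly} holds if $c_0$ is small. Moreover $\ee\leq\eta$ and $\omega\leq c$, so our bounds imply the bounds of \cite{DeAnna}, which are constant multiples of $\eta$ for $u^h$ and $\Pi$, and $C_2\|\bar u^d\|_{B_p}+C_3$ for $u^d$.
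\end{remark}

\begin{remark}
Theorem 1.4 of \cite{DeAnna} restricts $(p,r)$ by three further inequalities, none of which is needed here. Its formula for $\alpha$ contains an undefined index $p_1$, which we read as $p$, in agreement with the relation $\alpha=\beta+\gamma_1$ used in its proof. It also lists the norm $\|t^\alpha\nabla u\|_{L^{2r}_tL^{p^*}_x}$. The scaling multiplies this norm by $\lambda^{1/r}$, while it leaves the hypothesis and the asserted bound unchanged, so this is a misprint. The last two terms of $\mathcal N_2$ are the two ways of correcting it, through the exponent or through the weight.
\end{remark}

\noindent
The proof starts from the inequality $\|\bar u\|_{B_q}\leq C\omega$ for a suitable $q>p$. All the norms in the two theorems can be controlled from this larger space $B_q$, so both are results about small data. We therefore look for the whole velocity in a small ball. Only once it has been found do we separate $u^h$, whose sharper bound takes one line.

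\noindent
Section 2 collects the tools, and Section 3 solves the small data problem. Sections 4 and 5 deduce the two theorems by choosing $q$. No result of \cite{DeAnna} is used.

\section{Preliminaries}

\noindent
We write $\|\cdot\|_m$ for the norm of $L^m(\RR^d)$. The Leray projector $\PP=I-\nabla\Delta^{-1}\Div$ and the operator $\Delta^{-1}\Div\Div$ are bounded on $L^m$ for $1<m<\infty$. For $1<a<d$, the operator $\Delta^{-1}\Div$ maps $L^a$ into $L^{a^*}$, and the Sobolev inequality $\|v\|_{a^*}\leq C\|\nabla v\|_a$ holds for every $v$ that belongs to some $L^\ell$ with $\ell<\infty$. We also use Bernstein's inequality and the embedding $\dot B^{s}_{m,r}\hookrightarrow\dot B^{s-d/m+d/\ell}_{\ell,\rho}$ for $\ell\geq m$, $\rho\geq r$ \cite[Lemma 2.1 and Proposition 2.20]{BCD}.

\subsubsection*{Divergence-free fields}
If $\Div v=0$, then $\partial_dv=(\partial_dv^h,-\Div_hv^h)$. Since $v\cdot\nabla v=v^h\cdot\nabla_hv+v^d\partial_dv$, we have pointwise
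\begin{equation}\label{structure}
|\partial_dv|\leq C|\nabla v^h|,\qquad
|v\cdot\nabla v|\leq C\big(|v^h||\nabla v|+|v||\nabla v^h|\big).
\end{equation}

\begin{lemma}\label{sobolev}
Let $1<a<d$, and let $v$ be divergence free, with $\nabla v\in L^a$ and $v\in L^\ell$ for some $\ell<\infty$. Then
\begin{equation}\label{aniso}
\|v\|_{a^*}\leq C\|\nabla v^h\|_a^{1/d}\|\nabla v\|_a^{1-1/d}.
\end{equation}
If moreover $a>d/2$, then
\begin{equation}\label{pressure}
\|\Delta^{-1}\Div\Div(v\otimes v)\|_{a^*/2}\leq C\|\nabla v^h\|_a\|\nabla v\|_a.
\end{equation}
\end{lemma}

\begin{proof}
Apply the Sobolev inequality to $v(x_h,\lambda x_d)$ and use \eqref{structure}. This gives
\[
\|v\|_{a^*}\leq C\lambda^{-1/d}\big(\|\nabla v\|_a+\lambda\|\nabla v^h\|_a\big)\qquad\text{for all }\lambda>0,
\]
and \eqref{aniso} follows by optimizing in $\lambda$.

Let $a>d/2$, so that $a^*/2>1$. The left-hand side of \eqref{pressure} is at most $C\|v\|_{a^*}^2$, and for $d=2$ we conclude by \eqref{aniso}. For $d\geq3$ define $n$ by $1/n=1/a+1/a^*$. Then $1<n<d$ and $n^*=a^*/2$, so the left-hand side is at most $C\|v\cdot\nabla v\|_n$. We conclude by \eqref{structure} and the inequalities of H\"older and Sobolev.
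\end{proof}

\noindent
The next lemma removes the large vertical component from the problem.

\begin{lemma}\label{small}
Let $1<p<d$, $q>p$ and $\sigma=\min\{1/d,1/p-1/q\}$. Every divergence-free $\bar u\in B_p$ satisfies
\[
\|\bar u\|_{B_q}\leq C\|\bar u^h\|_{B_p}^\sigma\|\bar u\|_{B_p}^{1-\sigma}.
\]
\end{lemma}

\begin{proof}
By the Besov embedding we may assume $q\leq p^*$, that is $\sigma=1/p-1/q$. Let $v=\dot\Delta_j\bar u$ be a dyadic block. Interpolation, \eqref{aniso} and Bernstein's inequality give
\[
\|v\|_q\leq\|v\|_p^{1-\sigma d}\|v\|_{p^*}^{\sigma d}\leq C\,2^{j\sigma d}\|v^h\|_p^\sigma\|v\|_p^{1-\sigma}.
\]
Multiply by $2^{j(d/q-1)}$, take the $\ell^r$ norm in $j$ and apply H\"older's inequality.
\end{proof}

\subsubsection*{The heat kernel}
We use scale invariant norms in the style of Kato \cite{Kato}, as in \cite{HPZ}. For $k\in\RR$ and $\rho,m\in[1,\infty]$, let $E^k_{\rho,m}$ be the space with norm
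\[
\|f\|_{E^k_{\rho,m}}:=\Big\|\,t^{\frac12(k-\frac dm)}\|f(t)\|_m\Big\|_{L^\rho(\RR_+,\frac{\dd t}t)}.
\]
Velocities have $k=1$, gradients and pressures have $k=2$, and the convection term has $k=3$. By H\"older's inequality, the indices $k$, $1/\rho$, $1/m$ add up in products, and the norm is a log-convex function of $(1/\rho,1/m)$. For the same reason,
\begin{equation}\label{L1}
E^k_{\rho,m}\hookrightarrow L^1(0,T;L^m)\qquad\text{if } k-d/m<2\text{ and }T<\infty.
\end{equation}
For $1<a<d$, the Sobolev inequality takes the form
\begin{equation}\label{sobE}
\|f\|_{E^k_{\rho,a^*}}\leq C\|\nabla f\|_{E^{k+1}_{\rho,a}}.
\end{equation}
The description of Besov spaces by the heat flow \cite[Theorem 2.34]{BCD} gives
\begin{equation}\label{heat}
\|e^{t\Delta}g\|_{E^k_{\rho,m}}\leq C\|g\|_{\dot B^{d/m-k}_{m,\rho}}\qquad\text{if }k>d/m.
\end{equation}

\noindent
Set $\Ss f(t):=\int_0^te^{(t-\tau)\Delta}f(\tau)\,\dd\tau$. The classical maximal regularity theorem \cite[Theorem 7.3]{Lem} says that $\Delta\Ss$, and hence $\nabla^2\Ss$, is bounded on $L^\rho(\RR_+;L^m)$ for $1<\rho,m<\infty$. Part (ii) below is its weighted form, due to Pr\"uss and Simonett \cite{PS}; we include the short argument.

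\begin{lemma}\label{duhamel}
Let $1<\rho,m<\infty$ and $k-d/m<2$.
\begin{itemize}
\item[(i)] Let $j\in\{0,1\}$, $m\leq\ell\leq\infty$ and $\kappa:=\frac j2+\frac d2(\frac1m-\frac1\ell)$. Then $\nabla^j\Ss$ is bounded from $E^k_{\rho,m}$ to $E^{k+j-2}_{\rho,\ell}$ if $\kappa<1$, and to $E^{k+j-2}_{\infty,\ell}$ if $\kappa<1-1/\rho$.
\item[(ii)] $\nabla^2\Ss$ is bounded on $E^k_{\rho,m}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b:=\frac12(k-d/m)<1$ and $\phi(t):=t^b\|f(t)\|_m$, so that $\|f\|_{E^k_{\rho,m}}=\|\phi\|_{L^\rho(\dd t/t)}$.

(i) The weight of the target space is $t^{b+\kappa-1}$. From $\|\nabla^je^{t\Delta}\|_{L^m\to L^\ell}\leq Ct^{-\kappa}$ and the substitution $\tau=st$,
\[
t^{b+\kappa-1}\|\nabla^j\Ss f(t)\|_\ell\leq C\int_0^1\frac{s^{1-b}}{(1-s)^\kappa}\,\phi(st)\,\frac{\dd s}s .
\]
The kernel lies in $L^1(\dd s/s)$ if $\kappa<1$, and in $L^{\rho'}(\dd s/s)$ if $\kappa<1-1/\rho$. Apply Minkowski's inequality in the first case and H\"older's in the second.

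(ii) By density we may take $f\in C^\infty_c((0,\infty)\times\RR^d)$. With $w:=b-1/\rho$, the norm of $f$ is $\|t^wf\|_{L^\rho_tL^m_x}$, and
\[
t^w\nabla^2\Ss f=\nabla^2\Ss(t^wf)+D,\qquad D(t):=\int_0^t(t^w-\tau^w)\nabla^2e^{(t-\tau)\Delta}f(\tau)\,\dd\tau.
\]
Maximal regularity controls the first term. Since $\|\nabla^2e^{t\Delta}\|_{L^m\to L^m}\leq C/t$,
\[
t^{1/\rho}\|D(t)\|_m\leq C\int_0^1\frac{|s^{1-b}-s^{1-1/\rho}|}{1-s}\,\phi(st)\,\frac{\dd s}s .
\]
This kernel lies in $L^1(\dd s/s)$, so $\|D\|_{L^\rho_tL^m_x}\leq C\|\phi\|_{L^\rho(\dd t/t)}$.
\end{proof}

\subsubsection*{The transport equation}
Call a divergence-free field $v$ \emph{admissible} if, for every $T<\infty$, we have $v\in L^1(0,T;L^\infty)$ and $\nabla v\in L^1(0,T;L^1_\loc)$.

\begin{theorem}[DiPerna and Lions {\cite[Section II]{DL}}]\label{transport}
Let $v$ be admissible and $\bar\theta\in L^\infty_x$. The problem $\partial_t\theta+\Div(\theta v)=0$, $\theta_{|t=0}=\bar\theta$, has exactly one bounded weak solution $\theta_v$. Its values lie between the essential infimum and supremum of $\bar\theta$, and $\theta_v^2$ is the solution with datum $\bar\theta^2$.
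\end{theorem}

\noindent
We need the following standard consequence, which goes back to \cite{DL} and also appears in the last step of \cite{DeAnna}.

\begin{cor}\label{stability}
If $v_n$ and $v$ are admissible and $v_n\to v$ in $L^1_\loc(\RR_+\times\RR^d)$, then $\theta_{v_n}\to\theta_v$ in $L^2_\loc(\RR_+\times\RR^d)$.
\end{cor}

\begin{proof}
Any weak-$*$ limit points of $\theta_{v_n}$ and $\theta_{v_n}^2$ solve the transport equation for $v$, with data $\bar\theta$ and $\bar\theta^2$. By uniqueness they are $\theta_v$ and $\theta_v^2$. Hence $(\theta_{v_n}-\theta_v)^2=\theta_{v_n}^2-2\theta_{v_n}\theta_v+\theta_v^2$ tends to $0$ weakly-$*$.
\end{proof}

\section{Existence of solutions for small initial data}

\noindent
Fix $q\in(d/2,d)$, so that $q^*>2q>d$. Fix also a finite $R\geq2r$ with
\begin{equation}\label{R}
\frac d{2q}<1-\frac1R .
\end{equation}
In this section $\rho$ ranges over $[r,R]$, $m$ over $[q,q^*]$ and $\ell$ over $[q^*,\infty]$. Let $X$ be the space with norm
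\[
\|v\|_X:=\sup_{\ell}\|v\|_{E^1_{\infty,\ell}}+\sup_{\rho,m}\|\nabla v\|_{E^2_{\rho,m}}.
\]
By log-convexity, only the endpoints of the three intervals matter. If $v\in X$, then $|v|\leq t^{-1/2}\|v\|_X$, and $\nabla v\in L^1(0,T;L^q)$ by \eqref{L1}. So every divergence-free $v\in X$ is admissible.

\noindent
For a matrix field $F$ and a vector field $f$, put $\Tt(F,f):=\Ss\PP(\Div F-f)$.

\begin{lemma}\label{linear}
We have $\|e^{t\Delta}g\|_X\leq C\|g\|_{B_q}$ and
\[
\|\Tt(F,f)\|_X\leq C\sup_{\rho,m}\|F\|_{E^2_{\rho,m}}+C\sup_\rho\|f\|_{E^3_{\rho,q}}.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{heat} and the Besov embedding, because $d/\ell<1$, $d/m<2$ and $\rho\geq r$.

For the second, $\PP$ is bounded on the spaces containing $F$ and $f$, and it commutes with derivatives. These spaces satisfy the hypothesis of Lemma \ref{duhamel}, since $2-d/m<2$ and $3-d/q<2$. That lemma gives the bounded maps
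\begin{align*}
\nabla\Ss&:E^2_{R,q^*}\to E^1_{\infty,\ell}, &
\Ss&:E^3_{R,q}\to E^1_{\infty,\ell}
&&\text{by (i), with $\kappa\leq\tfrac d{2q}$, and \eqref{R}},\\
&&\nabla\Ss&:E^3_{\rho,q}\to E^2_{\rho,q}
&&\text{by (i), with $\kappa=\tfrac12$},\\
\nabla^2\Ss&:E^2_{\rho,m}\to E^2_{\rho,m}, &
\nabla^2\Ss&:E^3_{\rho,q}\to E^3_{\rho,q}
&&\text{by (ii)}.
\end{align*}
The first line controls $\Tt(F,f)$, and the other two control its gradient. Indeed, by \eqref{sobE} the last map bounds $\nabla\Ss f$ in $E^2_{\rho,q^*}$.
\end{proof}

\noindent
We shall use the Schauder--Tychonoff theorem in the following form \cite[Theorems 3.20 and 5.28]{Rudin}. If $K$ is a nonempty closed convex subset of a Fr\'echet space, then every continuous map $K\to K$ with relatively compact image has a fixed point. Its use for a transport equation coupled with a momentum equation is classical; see \cite[Chapter 2]{Lions}.

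\begin{prop}\label{existence}
There are $c,C>0$, depending only on $d,q,r,R$, with the following property. Let $\bar\theta\in L^\infty_x$, let $\bar u\in B_q$ be divergence free, and assume $\|\nu-1\|_\infty+\|\bar u\|_{B_q}\leq c$. Then \eqref{system} has a global weak solution such that $\|\theta\|_{L^\infty_{t,x}}\leq\|\bar\theta\|_{L^\infty_x}$, $\|u\|_X\leq C\|\bar u\|_{B_q}$ and
\[
\|u^h\|_X+\sup_{q^*/2\leq m\leq q^*}\|\Pi\|_{E^2_{r,m}}\leq C\big(\|\bar u^h\|_{B_q}+\|\nu-1\|_\infty\big).
\]
\end{prop}

\begin{proof}
Let $\mu:=\|\nu-1\|_\infty$ and $U:=e^{t\Delta}\bar u$. For a divergence-free $v\in X$ define
\[
F_v:=(\nu(\theta_v)-1)\MM(v),\qquad f_v:=v\cdot\nabla v,\qquad \Psi(v):=U+\Tt(F_v,f_v).
\]
The field $\Psi(v)$ is again divergence free. We look for a fixed point of $\Psi$.

\medskip
\textsc{Step 1: An invariant ball.}
Clearly $\|F_v\|_{E^2_{\rho,m}}\leq2\mu\|v\|_X$. In \eqref{structure} we estimate the undifferentiated factors in $E^1_{\infty,\infty}$ and the gradients in $E^2_{\rho,q}$, and get $\|f_v\|_{E^3_{\rho,q}}\leq C\|v\|_X\|v^h\|_X$. By Lemma \ref{linear} there is $C_*\geq1$ such that
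\begin{equation}\label{key}
\begin{gathered}
\|U\|_X\leq C_*\|\bar u\|_{B_q},\qquad\|U^h\|_X\leq C_*\|\bar u^h\|_{B_q},\\
\|\Psi(v)-U\|_X\leq C_*\big(\mu+\|v^h\|_X\big)\|v\|_X.
\end{gathered}
\end{equation}
Let $\delta:=2C_*\|\bar u\|_{B_q}$, and choose $c$ so small that $C_*(\mu+\delta)\leq1/2$. Then $\Psi$ maps
\[
K:=\{v\in X:\ \Div v=0,\ \|v\|_X\leq\delta\}
\]
into itself. We give $K$ the topology of the Fr\'echet space $L^1_\loc(\RR_+\times\RR^d)$. If $v_n\in K$ and $v_n\to v$, then $\nabla v_n\rightharpoonup\nabla v$ in each of the reflexive spaces $E^2_{\rho,m}$. By weak lower semicontinuity and Fatou's lemma, $v\in K$. Thus $K$ is closed and convex.

\medskip
\textsc{Step 2: Compactness.}
Fix $T<\infty$. On $(0,T)\times\RR^d$, each component of $\Tt(F,f)$ is a finite sum of space-time convolutions $G*g$. Here $G$ is the heat kernel or one of its first space derivatives, truncated to $0<t<T$, so that $G\in L^1(\RR^{1+d})$. The function $g$ is a component of $\PP f$ or of $\PP F$ (with $\PP$ acting on each column), extended by zero outside $(0,T)$. By \eqref{L1} and Young's inequality,
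\begin{equation}\label{TL1}
\Tt:E^2_{r,q}\times E^3_{r,q}\to L^1(0,T;L^q)\quad\text{is bounded}.
\end{equation}
Moreover, for $z\in\RR^{1+d}$,
\[
\|(G*g)(\cdot+z)-G*g\|_{L^1_tL^q_x}\leq\|G(\cdot+z)-G\|_{L^1(\RR^{1+d})}\|g\|_{L^1_tL^q_x}.
\]
For $(F,f)=(F_v,f_v)$, the right-hand side tends to $0$ with $z$, uniformly in $v\in K$. By the Kolmogorov--Riesz criterion \cite[Theorem 4.26]{Brezis}, $\Psi(K)$ is relatively compact in $L^1_\loc(\RR_+\times\RR^d)$.

\medskip
\textsc{Step 3: Continuity.}
Let $v_n\to v$ in $K$. It suffices to prove $\Psi(v_n)\to\Psi(v)$ along a subsequence. By Corollary \ref{stability}, we may thus assume that the uniformly bounded functions $\nu(\theta_{v_n})$ and $t^{1/2}v_n$ converge almost everywhere to $\nu(\theta_v)$ and $t^{1/2}v$.

We know that $\nabla v_n\rightharpoonup\nabla v$ in $E^2_{r,q}$. Weak convergence in this space is preserved under multiplication by a uniformly bounded sequence that converges almost everywhere, as one sees by dominated convergence in the dual space. Hence $F_{v_n}\rightharpoonup F_v$ in $E^2_{r,q}$ and $f_{v_n}\rightharpoonup f_v$ in $E^3_{r,q}$. By \eqref{TL1}, $\Psi(v_n)\to\Psi(v)$ in the sense of distributions. By Step 2, the convergence holds in $L^1_\loc$.

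\medskip
\textsc{Step 4: The solution and its estimates.}
The Schauder--Tychonoff theorem gives $u\in K$ with $u=\Psi(u)$. Set
\[
\theta:=\theta_u,\qquad\Pi:=\Delta^{-1}\Div\Div(F_u-u\otimes u).
\]
By \eqref{key}, $\|u^h\|_X\leq C_*\|\bar u^h\|_{B_q}+C_*\mu\delta+C_*\delta\|u^h\|_X$. Since $C_*\delta\leq1/2$,
\[
\|u^h\|_X\leq2C_*\|\bar u^h\|_{B_q}+\mu .
\]
Given $m\in[q^*/2,q^*]$, define $a\in[q,d)$ by $a^*=2m$. Then \eqref{pressure} and H\"older's inequality in time give
\[
\|\Pi\|_{E^2_{r,m}}\leq C\mu\|\nabla u\|_{E^2_{r,m}}+C\|\nabla u^h\|_{E^2_{2r,a}}\|\nabla u\|_{E^2_{2r,a}}\leq C\big(\mu+\|u^h\|_X\big).
\]
The constant is uniform in $m$ by log-convexity. The bound on $\theta$ is part of Theorem \ref{transport}.

Finally, $u$, $\nabla u$, $u\cdot\nabla u$ and $\Pi$ are locally integrable up to $t=0$, by \eqref{L1}. The identity $u=\Psi(u)$ is Duhamel's formula for
\[
\partial_tu-\Delta u=\PP(\Div F_u-f_u)=\Div F_u-u\cdot\nabla u-\nabla\Pi,\qquad u_{|t=0}=\bar u .
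\]
Since $\Delta u+\Div F_u=\Div(\nu(\theta)\MM)$, the triple $(\theta,u,\Pi)$ satisfies Definition \ref{weak}.
\end{proof}

\begin{cor}\label{large}
Let $1<p<q$ and $\sigma=\min\{1/d,1/p-1/q\}$. If \eqref{data} holds, and \eqref{poly} holds with $c$ small enough, then \eqref{system} has a global weak solution with
\[
\|u^h\|_X+\sup_{q^*/2\leq m\leq q^*}\|\Pi\|_{E^2_{r,m}}\leq C\ee,\qquad
\|u\|_X\leq C\omega,\qquad
\|\theta\|_{L^\infty_{t,x}}\leq\|\bar\theta\|_{L^\infty_x}.
\]
\end{cor}

\begin{proof}
Lemma \ref{small} gives $\|\bar u\|_{B_q}\leq C\omega$, and the Besov embedding gives $\|\bar u^h\|_{B_q}\leq C\|\bar u^h\|_{B_p}$. Apply Proposition \ref{existence}.
\end{proof}

\section{Proof of Theorem \ref{main1}}

\noindent
Take $q:=dr/(2r-1)$. Then $d/2<q<d$ and $p<q$, so Corollary \ref{large} applies, with the stated value of $\sigma$. We have
\[
q^*=\frac{dr}{r-1},\qquad\frac{q^*}2=\frac{dr}{2(r-1)}\in[q,q^*].
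\]
For these exponents the time weights cancel against the measure $\dd t/t$:
\[
E^1_{2r,q^*}=L^{2r}_tL^{q^*}_x,\qquad E^2_{2r,q}=L^{2r}_tL^q_x,\qquad E^2_{r,q^*/2}=L^r_tL^{q^*/2}_x.
\]
Using \eqref{sobE} for the first of these spaces, we get $\mathcal N_1(v)\leq C\|v\|_X$. The pressure estimate is the case $m=q^*/2$ of the corollary. \qed

\section{Proof of Theorem \ref{main2}}

\noindent
Let $s:=d/p-1\in(0,1/2)$, and define $q$ by $d/q=1+2s/3$. Then $d/2<p<q<d$ and $1/p-1/q=s/(3d)=\sigma<1/d$, so Corollary \ref{large} applies. Since
\[
\frac d{p_2}=1+\frac s3,\qquad\frac d{p_3}=\frac{2s}3,\qquad\frac d{p^*}=s,
\]
we have $p_3=q^*$, $p_2\in[q,q^*]$ and $p^*=2q^*/3\in[q^*/2,q^*]\subset[q,q^*]$. The definitions of $\alpha,\beta,\gamma_1,\gamma_2$ say exactly that
\[
\mathcal N_2(v)=\|v\|_{E^1_{2r,q^*}}+\|v\|_{E^1_{\infty,q^*}}+\|\nabla v\|_{E^2_{2r,p_2}}+\|\nabla v\|_{E^2_{r,p^*}}+\|\nabla v\|_{E^2_{2r,p^*}}
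\]
and $\|t^\alpha\Pi\|_{L^r_tL^{p^*}_x}=\|\Pi\|_{E^2_{r,p^*}}$. Using \eqref{sobE} for the first term, we get $\mathcal N_2(v)\leq C\|v\|_X$. The pressure estimate is the case $m=p^*$ of the corollary. \qed

\end{document}
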